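# Fusion rules determine the fixed points of a Cuntz algebra: a Fock space proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A d-dimensional unitary representation α of a compact quantum group induces an action on the Cuntz algebra $\mathcal O_d$. Gabriel used Kirchberg–Phillips classification to prove, under conditions on α, that the fixed point algebra depends only on the fusion rules. We give a short direct proof that needs no condition on α. The algebra $\mathcal O_d$ acts on Fock space modulo compact operators. For the fixed points, the irreducible representations enter this picture only as finite multiplicities, and finite multiplicities do not affect compactness.

## 1. Introduction

Let $\mathbb G$ be a compact quantum group and let $\alpha=(\alpha_{ik})$ be a unitary representation of $\mathbb G$ on $H=\mathbb C^d$, where $d\ge1$. Write $\alpha^n$ for its $n$-th tensor power and $\epsilon=\alpha^0$ for the trivial representation.

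The Cuntz algebra $\mathcal O_d$ is the universal C\*-algebra generated by $S_1,\dots,S_d$ with $S_i^*S_k=\delta_{ik}1$ and $\sum_iS_iS_i^*=1$. Following Konishi, Nagisa and Watatani [KNW], define the action and its fixed point algebra by
$$\delta(S_k)=\sum_i S_i\otimes\alpha_{ik},\qquad \mathcal O^\alpha=\{x\in\mathcal O_d:\delta(x)=x\otimes1\}.$$
Let $R^+(\mathbb G)$ be the semiring of classes of finite-dimensional representations under $\oplus$ and $\otimes$.

Gabriel's main theorem [G, Theorem 5.5] says that $\mathcal O^\alpha$ depends, up to isomorphism, only on the pair $(R^+(\mathbb G),\alpha)$, provided that the following conditions hold.

- **(C1)** For every irreducible $\beta$ occurring in a tensor power of $\alpha$, there is an irreducible $\beta'$, also occurring in a tensor power of $\alpha$, with $\epsilon\subset\beta\otimes\beta'$.
- **(C2)** $\alpha$ is reducible.
- **(C3)** $\alpha^N\subset\alpha^{N+1}$ for some $N$.

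### The result

The *fusion graph* $\Gamma=\Gamma_\alpha$ has as vertices the classes of irreducibles occurring in some $\alpha^n$, $n\ge0$. The number of edges from $\beta$ to $\gamma$ is the multiplicity of $\gamma$ in $\beta\otimes\alpha$. The root is $\epsilon$. Paths are read from left to right, and $s(p)$, $r(p)$, $|p|$ denote the start, end and length of a path $p$.

Let $P$ be the set of finite paths starting at the root, including the empty path $\emptyset$. Write $|u\rangle$, $u\in P$, for the standard basis of $\ell^2(P)$. For $p,q\in P$ with $r(p)=r(q)$, let $t_{p,q}$ be the partial isometry that replaces the prefix $q$ by $p$:
$$t_{p,q}|qw\rangle=|pw\rangle,\qquad t_{p,q}|u\rangle=0\ \text{ if $u$ does not begin with $q$.}$$
We write $[x]$ for the class of an operator $x$ modulo compact operators. Let $A(\Gamma)$ be the C\*-subalgebra of the Calkin algebra of $\ell^2(P)$ generated by the $[t_{p,q}]$. It is defined from the rooted graph alone.

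**Theorem 1.** *For every $\mathbb G$ and $\alpha$ as above, $\mathcal O^\alpha\cong A(\Gamma_\alpha)$.*

**Corollary 2 (Gabriel's theorem, without (C1)–(C3)).** *If a semiring isomorphism $R^+(\mathbb G)\to R^+(\mathbb G')$ sends $\alpha$ to $\alpha'$, then $\mathcal O^\alpha\cong\mathcal O^{\alpha'}$. The dimensions of $\alpha$ and $\alpha'$ need not be equal.*

*Proof.* The isomorphism preserves the unit $\epsilon$. It preserves the irreducibles, since these are the nonzero elements that are not sums of two nonzero elements. Hence it preserves multiplicities, and the rooted graphs $\Gamma_\alpha$ and $\Gamma_{\alpha'}$ are isomorphic. Apply Theorem 1. ∎

### Earlier proofs, and what is new

*By classification.* Gabriel proves that $\mathcal O^\alpha$ is simple and purely infinite, and identifies it with a Cuntz–Pimsner algebra. He deduces nuclearity and the UCT, computes the K-theory, and applies the Kirchberg–Phillips theorem. The journal version of [G] and its sequel [GW] work with two conditions in place of three, and also rely on classification.

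*By graph algebras.* For compact groups, Mann, Raeburn and Sutherland [MRS] and Kumjian, Pask, Raeburn and Renault [KPRR, §7] identified $\mathcal O^\alpha$, the Doplicher–Roberts algebra, with a corner of a graph C\*-algebra. There are versions for planar algebras [HP] and for several representations [D]. I have not seen this argument written for arbitrary representations of compact quantum groups. However, it adapts to them, and it is the simplest earlier method that I know.

In that method one introduces the universal graph algebra and defines a map into it on a basis of each intertwiner space. One checks that these maps are compatible with the embeddings $T\mapsto T\otimes1$, and that the resulting map is multiplicative. One must then match the two C\*-norms, by a uniqueness theorem such as [DR, Theorem 4.2] or [BPRS, Theorem 2.1]. Recently Mukohara and Suzuki [MS] derived the stable isomorphism with a graph algebra, for compact groups, from crossed products and the Hao–Ng isomorphism theorem.

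*The present proof.* We decompose the whole Fock space of $H$ into isotypic blocks and delete the multiplicities. The resulting map is a \*-homomorphism of C\*-algebras from the outset, and one reads off its kernel. So there are no relations to verify, no compatibility or multiplicativity checks, and no norms to compare. Graph algebra theory, crossed products, K-theory and classification are not used.

The individual ingredients are classical. The averaging in Step 1 is from [KNW] and [M], and we reprove it. The Fock model of $\mathcal O_d$ appears in [E], and Fock spaces of paths appear in [EFW]. The path bases in Step 3 are those of [MRS], akin to Ocneanu's string algebras. For self-dual objects, [HP] represents the Doplicher–Roberts algebra modulo compacts on what is here the single block $\beta=\epsilon$. The new point is to use all blocks at once and compare them with the Fock model of $\mathcal O_d$ (Step 4). This makes faithfulness automatic for every $\alpha$.

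Section 2 contains the complete proof. Section 3, which is not needed for it, recovers Gabriel's results on pure infiniteness and K-theory.

## 2. Proof of Theorem 1

We use two standard inputs.

- [W] A compact quantum group has a Haar state $h$, satisfying $(\mathrm{id}\otimes h)\Delta=h(\cdot)1$. Its finite-dimensional unitary representations are orthogonal sums of irreducibles, and Schur's lemma holds.
- [C] The algebra $\mathcal O_d$ is simple for $d\ge2$. Remark 3 shows how to do without this.

### Step 1. The intertwiners span the fixed points

For a multi-index $I=(i_1,\dots,i_n)$ put $S_I=S_{i_1}\cdots S_{i_n}$. For a linear map $T:H^{\otimes n}\to H^{\otimes m}$ put
$$j(T)=\sum_{I,J}T_{IJ}S_IS_J^*.$$
These elements span a dense subspace of $\mathcal O_d$. For fixed $m,n$ the map $j$ is injective, because $S_I^*j(T)S_J=T_{IJ}1$. The definition of $\delta$ gives
$$\delta(j(T))=(j\otimes\mathrm{id})\big(\alpha^m(T\otimes1)(\alpha^n)^*\big).\tag{1}$$
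So $j(T)$ is fixed if and only if $T\in\operatorname{Hom}(\alpha^n,\alpha^m)$.

We have $(\delta\otimes\mathrm{id})\delta=(\mathrm{id}\otimes\Delta)\delta$, so invariance of $h$ shows that $(\mathrm{id}\otimes h)\delta$ is a contractive projection of $\mathcal O_d$ onto $\mathcal O^\alpha$. By (1) it preserves each space $j(B(H^{\otimes n},H^{\otimes m}))$. Therefore
$$\mathcal O^\alpha=\overline{\operatorname{span}}\{j(T):T\in\operatorname{Hom}(\alpha^n,\alpha^m),\ m,n\ge0\}.\tag{2}$$

### Step 2. The Fock model

Let $F=\bigoplus_{n\ge0}H^{\otimes n}$, and let $L_i$ be the operator on $F$ that tensors on the left with the $i$-th basis vector of $H$. Then $L_i^*L_k=\delta_{ik}1$, and $1-\sum_iL_iL_i^*$ has rank one. Hence $S_i\mapsto[L_i]$ defines a unital \*-homomorphism from $\mathcal O_d$ to the Calkin algebra of $F$.

This homomorphism is injective. For $d\ge2$ this follows from simplicity. For $d=1$ it holds because the essential spectrum of the unilateral shift is the whole circle. We identify $\mathcal O_d$ with its image.

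For $T:H^{\otimes n}\to H^{\otimes m}$ we then have $j(T)=[\widehat T]$, where $\widehat T=\sum T_{IJ}L_IL_J^*$. The operator $\widehat T$ acts as $T\otimes1$ on each $H^{\otimes n}\otimes H^{\otimes k}$, $k\ge0$, and vanishes on tensors of length less than $n$.

### Step 3. Decomposition along paths

Realise each vertex $\beta$ on a Hilbert space $H_\beta$, with $H_\epsilon=\mathbb C$. Decompose each $\beta\otimes\alpha$ into irreducibles. This gives, for each edge $e$ leaving $\beta$, an isometric intertwiner $V_e:H_{r(e)}\to H_\beta\otimes H$, and $H_\beta\otimes H$ is the orthogonal sum of their ranges.

For a path $w$ define an isometric intertwiner $V_w:H_{r(w)}\to H_{s(w)}\otimes H^{\otimes|w|}$ by setting $V_w=1$ if $|w|=0$, and $V_{we}=(V_w\otimes1)V_e$. By induction on length, $H_\beta\otimes H^{\otimes n}$ is the orthogonal sum of the ranges of the $V_w$ with $s(w)=\beta$ and $|w|=n$, and
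$$V_{pw}=(V_p\otimes1)V_w\qquad\text{whenever }r(p)=s(w).\tag{3}$$

Take $\beta=\epsilon$. By Schur's lemma,
$$\operatorname{Hom}(\alpha^n,\alpha^m)=\operatorname{span}\{V_pV_q^*:p,q\in P,\ |p|=m,\ |q|=n,\ r(p)=r(q)\}.\tag{4}$$
Moreover, $F$ is the orthogonal sum of the ranges of the $V_u$, $u\in P$. Let $P_\beta$ be the set of paths in $P$ that end at $\beta$. Identifying $V_u\xi$ with $|u\rangle\otimes\xi$, we obtain
$$F=\bigoplus_\beta\ell^2(P_\beta)\otimes H_\beta,\qquad\text{whereas}\qquad\ell^2(P)=\bigoplus_\beta\ell^2(P_\beta).$$

### Step 4. Deleting the multiplicities

Let $M$ be the C\*-algebra of bounded block-diagonal operators $x=\bigoplus_\beta x_\beta$ on $\ell^2(P)$. Define a \*-homomorphism
$$\Theta:M\to B(F),\qquad\Theta(x)=\bigoplus_\beta x_\beta\otimes1_{H_\beta}.$$
A block-diagonal operator is compact exactly when its blocks are compact and their norms vanish at infinity. Tensoring a block with the identity of a nonzero finite-dimensional space changes neither its norm nor whether it is compact. So $\Theta(x)$ is compact if and only if $x$ is. Hence
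$$[x]\longmapsto[\Theta(x)]\tag{5}$$
is a well-defined injective \*-homomorphism on the image of $M$ in the Calkin algebra.

Each $t_{p,q}$ lies in $M$, since replacing a prefix does not change the end of a path. We claim that
$$\Theta(t_{p,q})=\widehat{V_pV_q^*}.$$
Both sides vanish on $V_u\xi$ if $|u|<|q|$. Otherwise write $u=q'w$ with $|q'|=|q|$. By (3),
$$\widehat{V_pV_q^*}\,V_{q'w}\xi=(V_pV_q^*V_{q'}\otimes1)V_w\xi=\begin{cases}V_{pw}\xi&\text{if }q'=q,\\0&\text{if }q'\ne q.\end{cases}$$
This proves the claim.

Thus (5) sends $[t_{p,q}]$ to $j(V_pV_q^*)$. The former elements generate $A(\Gamma)$ by definition. The latter generate $\mathcal O^\alpha$ by (2) and (4). So (5) restricts to an isomorphism $A(\Gamma)\to\mathcal O^\alpha$. ∎

**Remark 3.** Cuntz's theorem was used only for injectivity in Step 2. For completeness, here is the usual direct argument, valid for all $d$. The automorphisms $S_i\mapsto zS_i$, $|z|=1$, are implemented on $F$ by the unitaries $\bigoplus_nz^n$, so they preserve the kernel. If $x$ lies in the kernel, so does the average $y$ of $x^*x$ over these automorphisms. But $y$ lies in the closure of the increasing union of the matrix algebras $j(B(H^{\otimes n}))$, where every unital \*-homomorphism is isometric. Hence $y=0$, and so $x=0$.

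**Remark 4.** The isomorphism in Corollary 2 is explicit: it sends $j(V_pV_q^*)$ to $j(V'_p(V'_q)^*)$. By (4) it maps each intertwiner space onto the corresponding one. It is therefore gauge-equivariant and restricts to an isomorphism of the algebraic fixed point \*-algebras. We do not claim that it respects the canonical endomorphisms or the embeddings into the Cuntz algebras.

## 3. Complement: K-theory and pure infiniteness

On the way to his main theorem, Gabriel shows that $\mathcal O^\alpha$ is a Kirchberg algebra in the UCT class and computes its K-theory. The path model gives these results too, under weaker hypotheses. Let $R$ be the subring of the representation ring spanned over $\mathbb Z$ by the vertices of $\Gamma$.

**Proposition 5.**

(a) *For every $\alpha$, the algebra $\mathcal O^\alpha$ is separable, nuclear and in the UCT class. Moreover*
$$K_0(\mathcal O^\alpha)\cong R/R(1-\alpha),\qquad K_1(\mathcal O^\alpha)\cong\{x\in R:x\alpha=x\},$$
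*and the class of the unit corresponds to the class of $1\in R$.*

(b) *If (C1) holds and $d\ge2$, then $\mathcal O^\alpha$ is simple and purely infinite.*

For (a) only, we quote standard facts about a countable graph in which each vertex emits a finite nonzero number of edges. Its algebra $C^*(\Gamma)$ is universal for mutually orthogonal projections $Q_\beta$ and partial isometries $W_e$ satisfying
$$W_e^*W_e=Q_{r(e)},\qquad Q_\beta=\sum_{s(e)=\beta}W_eW_e^*.$$

- It is the closed span of the $W_pW_q^*$ with $r(p)=r(q)$. A family satisfying the relations generates a copy of $C^*(\Gamma)$ if all $Q_\beta\neq0$ and some circle action fixes each $Q_\beta$ and sends each $W_e$ to $zW_e$ [BPRS, §1 and Theorem 2.1].
- It is nuclear and in the UCT class [KP, Proposition 2.6].
- Its groups $K_0$ and $K_1$ are the cokernel and kernel of $\beta\mapsto\beta-\sum_{s(e)=\beta}r(e)$ on the free abelian group on the vertices. The class of $Q_\beta$ corresponds to $\beta$ [RS, Theorem 3.2].

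*Proof of (a).* Consider the $\ell^2$-space of all finite paths in $\Gamma$. Let $Q_\beta$ project onto the paths starting at $\beta$. Let $W_e|w\rangle=|ew\rangle$ if $s(w)=r(e)$, and $W_e|w\rangle=0$ otherwise.

The relations hold modulo operators of rank one, and each $Q_\beta$ has infinite rank. The unitaries $|w\rangle\mapsto z^{|w|}|w\rangle$ implement the required circle action. So the classes $[Q_\beta]$ and $[W_e]$ generate a copy of $C^*(\Gamma)$.

For $p,q\in P$ with $r(p)=r(q)$ we have $W_pW_q^*=t_{p,q}\oplus0$. Hence $A(\Gamma)$ is the corner cut down by $[Q_\epsilon]$. This corner is full, since $Q_{r(p)}=W_p^*Q_\epsilon W_p$ for $p\in P$, and every vertex is the end of such a path. Nuclearity, the UCT and K-theory pass to full corners. Finally, $\sum_{s(e)=\beta}r(e)=\beta\alpha$ in $R$, which gives the stated groups. ∎

*Proof of (b).* We use an aperiodic word, in the manner of Cuntz [C]. Call the elements of $P_\epsilon$ *loops*. For a loop $w$, the operator $t_w=t_{w,\emptyset}$ is the isometry $|v\rangle\mapsto|wv\rangle$.

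By (C1), for each vertex $\beta$ some $\beta\otimes\alpha^k$ contains $\epsilon$. By Step 3, every path in $P$ therefore extends to a loop. Choose a loop $f$ of length $n\ge1$. The range of $V_f$ has dimension $1<d^n$, so $P$ contains a second path of length $n$. Extend it to a loop $g$. Then $a=fg$ and $b=gf$ are distinct loops of the same length. In particular $[t_a]$ and $[t_b]$ are isometries with orthogonal ranges, so $\mathcal O^\alpha\ne\mathbb C$.

Let $\varphi$ be the canonical state of $\mathcal O_d$: the average over the circle action, followed by the trace of the UHF algebra in Remark 3. It is faithful, since both maps are. Identify $[t_{p,q}]$ with $j(V_pV_q^*)$. Then $\varphi([t_{p,q}])=0$ for $p\ne q$, because either $|p|\ne|q|$ or $\operatorname{Tr}(V_pV_q^*)=0$.

Let $x\in\mathcal O^\alpha$ be nonzero, scaled so that $\varphi(x^*x)=1$. By (2) and (4) there are $N\ge1$ and
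$$y=\sum_{|p|,|q|\le N}c_{p,q}[t_{p,q}]\qquad\text{with}\qquad\|x^*x-y\|<\tfrac12.$$
For $u\in P$ of length $N$, let $\lambda_u$ be the sum of the $c_{p,p}$ over the prefixes $p$ of $u$. For $|p|\le N$, the projection $[t_{p,p}]$ is the sum of the $[t_{u,u}]$ over the paths $u$ of length $N$ that extend $p$. So
$$\varphi(y)=\sum_{|u|=N}\varphi([t_{u,u}])\lambda_u$$
is a convex combination of the $\lambda_u$. Since $|\varphi(y)|>\frac12$, we can fix $u$ with $|\lambda_u|>\frac12$. Extend $u$ to a loop $u'$, and put $w=u'a^Nb$.

Let $|p|,|q|\le N$. The operator $t_w^*t_{p,p}t_w$ is $1$ if $p$ is a prefix of $u$, and $0$ otherwise. We claim that $t_w^*t_{p,q}t_w=0$ if $p\ne q$.

If not, there are paths $v,v',v''$ with $wv=qv''$ and $wv'=pv''$. Then $p$ and $q$ are distinct prefixes of $u$. By symmetry assume that $k=|p|-|q|$ is positive, so $1\le k\le N$. Comparing the two equations shows that the edges of $w$ satisfy $w_i=w_{i+k}$ for $|q|<i\le|w|-k$. Thus the word $a^Nb$ has period $k$, and hence also period $k|a|$. Its last block $b$ then equals the block $k$ places earlier, which is $a$. This contradiction proves the claim.

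With $\sigma=[t_w]$ we get $\sigma^*y\sigma=\lambda_u1$. Therefore
$$\|\sigma^*x^*x\sigma-\lambda_u1\|<\tfrac12<|\lambda_u|,$$
and $\sigma^*x^*x\sigma$ is invertible. So for every nonzero $x\in\mathcal O^\alpha$ there are $x_1,x_2\in\mathcal O^\alpha$ with $x_1xx_2=1$. As $\mathcal O^\alpha\ne\mathbb C$, it is simple and purely infinite. ∎

For example, the fundamental representation of $SU_q(2)$ satisfies (C1), and $R$ is the polynomial ring $\mathbb Z[\alpha]$. So $\mathcal O^\alpha$ is a Kirchberg algebra in the UCT class, with $K_0=\mathbb Z$ generated by the unit and $K_1=0$. This agrees with [G, §6.1].
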